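# Eigenfunction averages over hypersurfaces by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canzani, Galkowski and Toth proved that the averages of Laplace eigenfunctions and of their rescaled normal derivatives over a hypersurface tend to zero when the defect measure is conormally diffuse. We give a one-page proof, using Green's formula and integration by parts along the normal vector field. The same two steps give the quantitative bound of Canzani and Galkowski for hypersurfaces, with the optimal constant.

## 1. Introduction

### Setting

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, with volume measure $dx$. Write $\|\cdot\|$ for the norm of $L^2(M)$. Consider a sequence of eigenfunctions
$$-h^2\Delta\phi_h=\phi_h,\qquad \|\phi_h\|=1,\qquad h\to0^+,$$
with defect measure $\mu$. This means that $\langle \mathrm{Op}_h(a)\phi_h,\phi_h\rangle\to\int a\,d\mu$ for all $a\in C_c^\infty(T^*M)$. The measure $\mu$ is a probability measure on $S^*M$, invariant under the geodesic flow $G^t$ [Zw, Chapter 5].

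We use the definition in the following standard form. If $P$ is a semiclassical differential operator with principal symbol $p$, then
$$\|P\phi_h\|^2\longrightarrow\int_{S^*M}|p|^2\,d\mu. \tag{1}$$
The routine passage from compactly supported symbols to (1) is recalled at the end of Section 2.

Let $H\subset M$ be a closed smooth embedded hypersurface, with induced measure $\sigma$. Fix $t_0>0$ smaller than the radius of a tubular neighbourhood of $H$. Following [CGT], for a Borel set $B$ of unit covectors based on $H$, put
$$\mu_H(B)=\frac1{2t_0}\,\mu\Big(\bigcup_{|s|\le t_0}G^s(B)\Big).$$
The measure $\mu$ is *conormally diffuse over* an open set $U\subset H$ if $\mu_H$ vanishes on the set of unit conormals to $H$ based in $U$.

**Theorem 1** (Canzani–Galkowski–Toth). *Let $U\subset H$ be open, with a smooth unit normal $\nu$. Suppose that $\mu$ is conormally diffuse over $U$. Then for every $f\in C_c^\infty(U)$,*
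$$\int_H f\,\phi_h\,d\sigma=o(1)\qquad\text{and}\qquad\int_H f\,h\partial_\nu\phi_h\,d\sigma=o(1).$$

The case $U=H$, $f=1$ is the main theorem of [CGT]. We do not assume that $H$ separates $M$. If $H$ has no global unit normal, a partition of unity still gives $\int_H\phi_h\,d\sigma=o(1)$, and the second assertion holds for each local choice of $\nu$.

### Previous results and proofs

The bound $\int_H\phi_h\,d\sigma=O(1)$, with no hypothesis on $\mu$, is due to Zelditch [Ze], after work of Good and Hejhal on hyperbolic surfaces. I know of two earlier routes to Theorem 1.

1. The original proof [CGT] microlocalizes the Cauchy data on $H$ and bounds their $L^2(H)$ norms by a Rellich commutator identity. It uses the restriction theorems $\|\phi_h\|_{L^2(H)}=O(h^{-1/4})$ [BGT] and $\|h\partial_\nu\phi_h\|_{L^2(H)}=O(1)$ [CHT], the sharp Gårding inequality, and a decomposition of $\mu$ along the flow. Non-separating hypersurfaces are reached through a second, localized theorem.

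2. Canzani and Galkowski [CG, Theorem 6] bound the averages in terms of the absolutely continuous part of $\mu_H$ on the unit conormal bundle, up to a dimensional constant. Their theorem covers all codimensions and quasimodes of general operators. The method uses flow-invariant microlocal cutoffs to tubes and energy estimates along those tubes. See [Ga] for an exposition and [Br] for an extension to $h$-dependent weights.

### What is new

Both routes estimate a norm of a microlocalized restriction of $\phi_h$. But an average is linear in $\phi_h$, and Green's formula converts it exactly into an interior integral against an explicit oscillating function. Integration by parts then shows that this integral tends to zero.

The resulting proof uses no restriction theorem, commutator or energy estimate, or pseudodifferential operator on $H$. It does not even use the invariance of $\mu$. Its only semiclassical input is (1), applied to powers of one vector field.

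Section 2 contains the whole proof. Section 3 is a complement that is not needed for Theorem 1. It finds the optimal constant in the Canzani–Galkowski bound for eigenfunctions and hypersurfaces, and it recovers the localized theorem [CGT, Theorem 4].

The tools are classical. Step 1 tests the equation against a geometric-optics wave. The conclusion of Step 2 is an instance of the principle that sequences with mutually singular defect measures are asymptotically orthogonal. That principle, and the domination of weak limits by defect measures used in Section 3, belong to the theory developed by Gérard [Gé] and Lions–Paul [LP]. We prove the cases we need directly.

## 2. Proof of Theorem 1

Use Fermi coordinates $(y,r)\mapsto\exp_y(r\nu(y))$ to identify $U\times(-t_0,t_0)$ with an open set $V\subset M$. Then $\nabla r=\partial_r$ is a unit vector field, and its integral curves are the geodesics normal to $U$. Write $\xi_r=\xi(\partial_r)$ for a covector $\xi$ based in $V$.

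A unit covector satisfies $|\xi_r|\le1$, with equality exactly on the two sets
$$\Lambda_\pm=\{(x,\pm dr):x\in V\}.$$
Every point of $\Lambda_\pm$ is obtained by flowing a unit conormal over $U$ for a time $|s|<t_0$. The hypothesis therefore gives
$$|\xi_r|<1\quad\text{$\mu$-almost everywhere over }V. \tag{2}$$

### Step 1. Green's formula

Choose $\chi\in C_c^\infty((-t_0,t_0))$ equal to $1$ near $0$. Set
$$b=f(y)\chi(r),\qquad v=b\,e^{\mp ir/h}.$$
Since $|\nabla r|=1$,
$$(\Delta+h^{-2})v=e^{\mp ir/h}\Big(\Delta b\mp\frac ih\,(2\partial_rb+b\,\Delta r)\Big).$$
Apply Green's formula on $\Omega=U\times(-t_0,0)$. The support of $v$ meets $\partial\Omega$ only in $U$, where the outward normal is $\nu=\partial_r$. As $(\Delta+h^{-2})\phi_h=0$, we get
$$\int_\Omega\phi_h\,(\Delta+h^{-2})v\,dx=\int_U(\phi_h\partial_\nu v-v\,\partial_\nu\phi_h)\,d\sigma=\int_Uf\Big(\mp\frac ih\phi_h-\partial_\nu\phi_h\Big)d\sigma.$$
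Multiplying by $\pm ih$ gives
$$\int_U f\,(\phi_h\mp ih\partial_\nu\phi_h)\,d\sigma=\int_\Omega e^{\mp ir/h}\phi_h\,\big(2\partial_rb+b\,\Delta r\pm ih\,\Delta b\big)\,dx. \tag{3}$$

### Step 2. The functions $e^{\mp ir/h}\phi_h$ tend weakly to zero in $L^2(V)$

These functions are bounded in $L^2(V)$, so it suffices to test them against $u\in C_c^\infty(V)$.

The transpose of $h\partial_r$ with respect to $dx$ is $-h\partial_r-h\,\Delta r$. For fixed $N$, its $N$-th power sends $ue^{\mp ir/h}$ to $(\pm i)^Nue^{\mp ir/h}+O_{L^2}(h)$. Integrating by parts $N$ times therefore gives
$$\Big|\int_V u\,e^{\mp ir/h}\phi_h\,dx\Big|=\Big|\int_V e^{\mp ir/h}\,u\,(h\partial_r)^N\phi_h\,dx\Big|+O_{N,u}(h).$$
By Cauchy–Schwarz and (1) with $P=u\,(h\partial_r)^N$,
$$\limsup_{h\to0}\Big|\int_V u\,e^{\mp ir/h}\phi_h\,dx\Big|^2\le\operatorname{vol}(M)\int_{S^*M}|u|^2\,\xi_r^{2N}\,d\mu .$$
The left side does not depend on $N$. The right side tends to $0$ as $N\to\infty$, by (2) and dominated convergence.

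### Conclusion

In (3), the term containing $h\Delta b$ is $O(h)$. The function $1_\Omega\,(2\partial_rb+b\,\Delta r)$ is a fixed element of $L^2(V)$. By Step 2, the right side of (3) tends to $0$ for both signs. Adding and subtracting the two identities proves the theorem. ∎

**Remark.** With no hypothesis on $\mu$, identity (3) and Cauchy–Schwarz already give the $O(1)$ bound for both averages.

**Justification of (1).** This uses only the basic symbol calculus [Zw, Chapter 14]. Let $P$ have order $m$, and let $\kappa\in C_c^\infty(T^*M)$ equal $1$ near $S^*M$. Then $|p|^2=\kappa|p|^2+q\,(|\xi|_g^2-1)$ for a symbol $q$ of order $2m-2$. Hence
$$P^*P=\mathrm{Op}_h(\kappa|p|^2)+\mathrm{Op}_h(q)(-h^2\Delta-1)+hR,$$
with $R$ of order $2m-1$. The middle term annihilates $\phi_h$. Also $\|R\phi_h\|=O(1)$, because $(1-h^2\Delta)^m\phi_h=2^m\phi_h$. Pairing with $\phi_h$ and using the definition of $\mu$ gives (1).

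## 3. Complement: the sharp bound, and averages over subsets

Now let $\mu$ be an arbitrary defect measure. As before, $U\subset H$ is open with unit normal $\nu$. Define finite measures on $U$ by
$$\mu_\pm(B)=\mu_H\{(y,\pm dr):y\in B\}.$$
Let $\rho_\pm\in L^1(U,\sigma)$ be the densities of their absolutely continuous parts.

We consider Borel sets $A\subset H$ satisfying
$$\sigma\{y\in H:d(y,\partial A)<\varepsilon\}\le C\varepsilon\qquad\text{for all }\varepsilon>0. \tag{4}$$
This includes $A=H$ and all sets with piecewise smooth boundary.

**Theorem 2.** *If $f\in C_c^\infty(U)$ and $A$ satisfies (4), then*
$$\limsup_{h\to0}\Big|\int_Af\,\phi_h\,d\sigma\Big|\le\int_A|f|\,\big(\sqrt{\rho_+}+\sqrt{\rho_-}\big)\,d\sigma .$$
*The same bound holds with $h\partial_\nu\phi_h$ in place of $\phi_h$.*

The constant $1$ is optimal. On $\mathbb R^n/\mathbb Z^n$, take $\phi_h=e^{ix_1/h}$ with $h^{-1}\in2\pi\mathbb N$, and let $A=U=H=\{x_1=0\}$, $\nu=\partial_{x_1}$ and $f=1$. Then $\rho_+=1$, $\rho_-=0$, and both sides equal $1$.

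The displayed inequality, with an unspecified dimensional constant, is contained in [CG, Theorem 6]. That theorem also allows rougher sets, higher codimension and other operators, which we do not treat.

If $\mu$ is conormally diffuse over $U$, then $\rho_\pm=0$. With a partition of unity near $\overline A$, Theorem 2 thus gives [CGT, Theorem 4]: both averages over a set $A$ with piecewise smooth boundary are $o(1)$, provided $\mu$ is conormally diffuse over a neighbourhood of $\overline A$.

**Proof.** Fix a sign, and write $L_h(F)=\int_UF\,(\phi_h\mp ih\partial_\nu\phi_h)\,d\sigma$. By adding and subtracting, it suffices to prove
$$\limsup_{h\to0}|L_h(f1_A)|\le2\int_A|f|\sqrt{\rho_\pm}\,d\sigma. \tag{5}$$
Take $0\le\chi\le1$, nondecreasing for $r\le0$, and put $\chi_\alpha(r)=\chi(r/\alpha)$ for $0<\alpha\le1$. Write $dx=J\,d\sigma\,dr$ on $V$, so that $J(y,0)=1$.

**(a) The case $A=H$.** Pass to a subsequence along which $|L_h(f)|$ tends to its upper limit and $e^{\mp ir/h}\phi_h$ converges weakly in $L^2(V)$, say to $w$.

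We repeat Step 2 with $Q=\frac12(1\mp ih\partial_r)$ in place of $h\partial_r$. The transpose of $Q^N$ fixes $ue^{\mp ir/h}$ up to $O_{L^2}(h)$. So for $u,\psi\in C_c^\infty(V)$,
$$\Big|\int u\psi w\,dx\Big|=\lim_{h\to0}\Big|\int ue^{\mp ir/h}\,\psi Q^N\phi_h\,dx\Big|\le\|u\|\Big(\int|\psi|^2\Big(\frac{1\pm\xi_r}2\Big)^{2N}d\mu\Big)^{1/2}.$$
Let $N\to\infty$ and take the supremum over $\|u\|\le1$. This gives
$$\int_V|\psi|^2|w|^2\,dx\le\int_{\Lambda_\pm}|\psi|^2\,d\mu.$$

In the coordinates $(y,r)$ on $\Lambda_\pm$, the geodesic flow is translation in $r$. By invariance, the restriction of $\mu$ to $\Lambda_\pm$ is $d\mu_\pm(y)\,dr$. Since $\psi$ is arbitrary, comparing absolutely continuous parts yields $|w|^2J\le\rho_\pm(y)$ almost everywhere.

Now (3), with $b=f\chi_\alpha$, gives
$$\lim_{h\to0}|L_h(f)|\le\int_U|f|\sqrt{\rho_\pm}\int_{-t_0}^0\big(2\chi_\alpha'+\chi_\alpha|\Delta r|\big)\sqrt J\,dr\,d\sigma .$$
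As $\alpha\to0$, the inner integral tends to $2$ uniformly on $\operatorname{supp}f$. This proves (5) for $A=H$.

**(b) Two estimates.** Let $K=\operatorname{supp}f$. For smooth $F$ supported in $K$, apply Cauchy–Schwarz to (3) with $b=F\chi_\alpha$. We have
$$\|2\partial_rb+b\,\Delta r\|\le C\alpha^{-1/2}\|F\|_{L^2},\qquad \|\Delta b\|\le C\alpha^{-3/2}\|F\|_{L^2}+C\alpha^{1/2}\|F\|_{W^{2,2}},$$
where the norms of $F$ are taken on $H$. Therefore
$$|L_h(F)|\le C\big(\alpha^{-1/2}\|F\|_{L^2}+h\alpha^{1/2}\|F\|_{W^{2,2}}\big)\qquad\text{for }h\le\alpha\le1. \tag{6}$$

We also need the crude trace bound
$$h\int_Ke_h\,d\sigma\to0,\qquad\text{where } e_h=|\phi_h|^2+|h\partial_r\phi_h|^2. \tag{7}$$
To prove it, take $\theta\in C_c^\infty(U;[0,1])$ equal to $1$ on $K$, and put $\beta=\theta\chi_\alpha$. Integrating $h\partial_r(\beta^2e_h)$ over $\Omega$ with respect to $d\sigma\,dr$ gives
$$h\int_Ke_h\,d\sigma\le C\,\|\beta\,h\partial_r\phi_h\|\;\big\|\beta\,(1+(h\partial_r)^2)\phi_h\big\|+O_\alpha(h),$$
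with $C$ independent of $\alpha$. By (1), the upper limit of the left side is at most $C(\int\beta^2\xi_r^2\,d\mu)^{1/2}$. Letting $\alpha\to0$ bounds it by $C\mu(E)^{1/2}$, where $E$ is the set of unit covectors over $U$ with $\xi_r\ne0$.

Each orbit meets $E$ only at isolated times. By invariance and Fubini's theorem,
$$\mu(E)=\int_{S^*M}\int_0^11_E\circ G^t\,dt\,d\mu=0.$$
This proves (7).

**(c) General $A$.** Mollify $1_A$ at scale $\varepsilon$, using a fixed finite atlas and partition of unity, and multiply by $f$. The resulting smooth functions $f_\varepsilon$ are supported in $K$. They agree with $f1_A$ outside a $C\varepsilon$-neighbourhood of $\partial A$, and their derivatives of order $j$ are $O(\varepsilon^{-j})$. By (4),
$$\|f_\varepsilon-f1_A\|_{L^2}\le C\varepsilon^{1/2},\qquad\|f_\varepsilon\|_{W^{2,2}}\le C\varepsilon^{-3/2}.$$
For small $\varepsilon\ge h$, estimate (6) with $\alpha=\min(1,\varepsilon^2/h)$ gives
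$$|L_h(f_\varepsilon-f_{2\varepsilon})|\le C\big(\varepsilon^{1/2}+(h/\varepsilon)^{1/2}\big).$$

Fix a small $\delta>0$ and a number $T\ge1$. For small $h$, choose $\eta=2^{-k}\delta$ in $[Th,2Th)$. Summing the last estimate over $\varepsilon=\delta/2,\delta/4,\dots,\eta$ gives
$$|L_h(f_\eta-f_\delta)|\le C(\delta^{1/2}+T^{-1/2}).$$
By Cauchy–Schwarz and (7),
$$|L_h(f1_A-f_\eta)|^2\le CTh\int_Ke_h\,d\sigma\to0.$$
Applying (a) to $f_\delta$, we conclude that
$$\limsup_{h\to0}|L_h(f1_A)|\le2\int_U|f_\delta|\sqrt{\rho_\pm}\,d\sigma+C(\delta^{1/2}+T^{-1/2}).$$
Let $T\to\infty$ and $\delta\to0$. Since $\sqrt{\rho_\pm}\in L^2(U)$ and $f_\delta\to f1_A$ in $L^2(U)$, this proves (5). ∎
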